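\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}
\def\bC{{\mathbb C}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bK{{\mathbb K}}
\def\BS{{\mathbb S}}
\def\cZ{{\mathcal Z}}
\def\cE{{\mathcal E}}
\def\e{{\epsilon}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gen}{genus}

\begin{document}
\title[Milnor fibre boundaries and isolated singularities]{The boundary of the Milnor fibre and a topological characterization of isolated surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a reduced holomorphic function-germ in three variables, let $L$ be the boundary of its Milnor fibre and let $K\subset L$ be the link cut out by a generic hyperplane. We prove that $f$ has an isolated singularity if and only if $(L,K)$ is orientation-preservingly homeomorphic to the link of some normal surface singularity together with the link of a curve in it. The reason is that, unless $f$ is an equisingular family of plane curves, every branch of the singular locus contributes a left-handed twist to the vertical monodromy. For several large classes of germs we also show that $L$ itself is not a singularity link. On the way we prove a local theorem of Lin--Zaidenberg type for families of embedded discs converging to a multiple cover of a singular branch.
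\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mumford \cite{Mu} and Grauert \cite{Gr} one knows exactly which oriented $3$-manifolds are links of normal surface singularities: those plumbed along connected negative definite graphs. Mumford proved moreover that the link tells a smooth point from a singular one.

For a reduced germ $f:(\bC^3,0)\to(\bC,0)$ with a curve of singular points, the role of the link is taken by the boundary $L$ of the Milnor fibre. This is again a Waldhausen manifold. The result was announced by F. Michel and A. Pichon \cite{MP1} and proved by A. N\'emethi and \'A. Szil\'ard \cite{NS} and by Michel and Pichon \cite{MP2}. J. Fern\'andez de Bobadilla and A. Menegon Neto \cite{FM} found a short proof which extends to germs $f\bar g$, and O. Curmi \cite{Cu} treated general smoothings.

One aim of this theory was to obtain from singularities $3$-manifolds which are not links. This raises the question of whether the boundary of the Milnor fibre shows that a singularity is not isolated. The known answers mostly concern explicit families. Michel, Pichon and C. Weber proved that $L$ is not a singularity link for the irreducible germs $z^m-x^ky^l$, unless it is a lens space, nor for $z^2-(x^2-y^3)y^l$ with $l\geq2$ \cite{MPW1,MPW2}. Many more boundaries are computed in \cite{NS,NP,PT}, and a few of those in \cite{NS} do turn out to be links. The closest general result is due to Michel and Pichon \cite{MP2}. It compares $L$ with one particular link, that of the normalization: for a non-isolated singularity the two differ, except possibly when $f$ is irreducible and $L$ is a lens space.

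No criterion valid for all germs can depend on $L$ alone, since there is a non-isolated singularity with the same Milnor fibre as $A_4$ (Example \ref{ex_quintic}). We show that it suffices to remember a hyperplane section.

Choose coordinates $(x,y,z)$ such that $f_0(x,y):=f(x,y,0)$ is reduced; a generic linear form $z$ will do. Let $B\subset\bC^2$ be a Milnor ball for $f_0$. For $0<|t|\ll\delta\ll1$ the Milnor fibre of $f$ is $f^{-1}(t)\cap(B\times\{|z|\leq\delta\})$. Its boundary $L$ carries an open book with binding $K:=L\cap\{z=0\}$, whose page $S$ is the Milnor fibre of $f_0$. The monodromy $V$ of this open book is the \emph{vertical monodromy}. Some power of $V$ is a product of powers of Dehn twists along disjoint curves.

We call a pair formed by an oriented $3$-manifold and a (possibly empty) link in it \emph{algebraic} if there is an orientation-preserving homeomorphism of the manifold onto the link of a normal surface germ which carries the given link onto the link of a curve germ. Nothing is required about the orientation of the $1$-dimensional link. We prove the following.

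\begin{theo}\label{theo_main}
Let $f:(\bC^3,0)\to(\bC,0)$ be a reduced holomorphic germ with critical locus $\Sigma$, and let $L$, $K$ and $V$ be as above.
\begin{itemize}
\item[$(i)$] The pair $(L,K)$ is algebraic if and only if $\Sigma\subset\{0\}$.
\item[$(ii)$] Suppose that $\Sigma$ is a curve. Then either $f$ is a $\mu$-constant family of plane curves with parameter $z$, and $V=1$, or a positive power of $V$ has, for every branch of $\Sigma$, a left-handed twist along some curve in the transversal Milnor fibre of that branch.
\end{itemize}
\end{theo}

In many cases the hyperplane can be forgotten. Let $\bar X$ be the normalization of $X:=f^{-1}(0)$ and let $D\subset\bar X$ be the reduced preimage of $\Sigma$. For irreducible $f$ the pair $(\bar X,D)$ is log canonical only when the exterior of the link of $D$ is a solid torus, a thickened torus or the twisted interval bundle over the Klein bottle.

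\begin{theo}\label{theo_manifold}
Let $f$ be irreducible with $\dim\Sigma=1$, and suppose that $(\bar X,D)$ is not log canonical. Then $L$ is not orientation-preservingly homeomorphic to the link of a normal surface singularity in any of the following cases:
\begin{itemize}
\item[$(a)$] the transversal singularity along some branch of $\Sigma$ is an ordinary multiple point;
\item[$(b)$] the projectivized tangent cone of $X$ has no rational component;
\item[$(c)$] $f$ is a suspension $y^m-G(x,z)$;
\item[$(d)$] $f$ is weighted homogeneous.
\end{itemize}
\end{theo}

For instance, $(a)$ applies to the image of every finitely determined germ $(\bC^2,0)\to(\bC^3,0)$ whose double point curve is non-empty and is neither smooth nor a node. The hypothesis on $(\bar X,D)$ cannot be dropped, by Example \ref{ex_quintic}.

In section \ref{section_2} we describe the gluing of the vanishing zones by means of families of holomorphic discs, and we give a cohomological test for left-handed twists. When the transversal singularity is reducible the test is applied to a local equation of one sheet. When it is irreducible there is no such class, and we need the main new tool of the paper, proved in section \ref{section_3}: a family of embedded discs with one cusp, converging to a multiple cover of a singular branch, is equimultiple. In section \ref{section_4} we prove $(ii)$ of Theorem \ref{theo_main}. In section \ref{section_5} we prove $(i)$ and Theorem \ref{theo_manifold}. Section \ref{section_6} contains two examples which show that the hypotheses are needed.

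The proof in section \ref{section_3} combines the approximate roots of Abhyankar and Moh \cite{AM} with a lemma of Gordon on ribbon concordance \cite{Go}. It is modelled on the knot-theoretic approach of Rudolph and Neumann \cite{Ru,NR} to the theorems of Abhyankar--Moh and Lin--Zaidenberg \cite{LZ} on affine curves. Cobordisms of transversal knots have also been used, for L\^e's conjecture, by Portilla Cuadrado \cite{PC}.

We do not know whether Theorem \ref{theo_manifold} remains true without the assumptions $(a)$--$(d)$.

\section{A description of the vertical monodromy in terms of the normalization}
\label{section_2}

\subsection{Twists}
Let $Z$ be a compact oriented surface with boundary. A \emph{multitwist} is a mapping class relative to $\partial Z$ of the form $\prod_cT_c^{b_c}$, where the curves $c$ are simple, disjoint, pairwise non-isotopic and do not bound discs. They may be parallel to the boundary. Here $T_c$ is the right-handed Dehn twist, that is, the monodromy of the family $uv=s$. The exponents $b_c$ are determined by the mapping class \cite[Lemma 3.17]{FaM}.

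A \emph{framed bundle} is a bundle $\cZ\to\BS^1$ with fibre $Z$ together with a trivialization of its boundary. We denote by $\gamma_i$ the boundary circles of $Z$, with the boundary orientation, and by $h_i$ the constant section over the $i$-th one. The monodromy of $\cZ$ is a mapping class relative to $\partial Z$. We say that $\cZ$ \emph{has a negative twist} if a positive power of its monodromy is a multitwist with some $b_c<0$. For $\psi\in H^1(\cZ;\bQ)$ set
$$\cE(\psi):=\sum_i\psi(\gamma_i)\,\psi(h_i).$$

\begin{lemma}\label{lemma_energy}
If the monodromy of $\cZ$ is the multitwist $\prod_cT_c^{b_c}$, then
$$\cE(\psi)=-\sum_cb_c\,\psi(c)^2.$$
Consequently, if some power of the monodromy is a multitwist and $\cE(\psi)>0$ for some $\psi$, then $\cZ$ has a negative twist.
\end{lemma}

\begin{proof}
Cut $Z$ into annuli around the curves $c$ and pieces on which the monodromy is the identity. The sum $\cE$ is additive, since each cutting circle appears twice with opposite orientations. A connected piece with trivial monodromy contributes $0$, because all its sections are homologous and its boundary is null-homologous. The bundle $\{uv=s^b,\ |u|,|v|\leq1\}$ has boundary data $(\gamma,h)$ on $|u|=1$ and $(-\gamma,h+b\gamma)$ on $|v|=1$, so it contributes $-b\,\psi(\gamma)^2$. Finally, passing to the $k$-th power of the monodromy multiplies $\cE(\psi)$ by $k$.
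\end{proof}

\subsection{The trunk}
From now on $\Sigma$ is a curve. Let $H\subset\bar X$ be the curve $z=0$. Each connected component of $\bar X$ contains a branch of $D$ and a branch of $H$. For $C=D$ or $C=D\cup H$, let $T(C)$ be the exterior of the link of $C$ in the link of $\bar X$.

We recall from \cite{Si,NS,MP2,FM} that $L$ is the union along tori of the \emph{trunk} $T(D)$ and one \emph{vanishing zone} $U_j$ for each branch $\Sigma_j$ of $\Sigma$. The binding $K\subset T(D)$ is the link of $H$. The manifold $U_j$ fibres over the knot of $\Sigma_j$ with fibre the transversal Milnor fibre. It is a Waldhausen manifold, so its monodromy has no pseudo-Anosov component.

To decompose $T(C)$ we use the log canonical modification $\tilde X\to\bar X$ of the pair $(\bar X,C)$. It is obtained from the minimal good resolution by contractions, and it is an isomorphism exactly over the components where the pair is log canonical. The reduced total transform $\Delta$ of $C$ is such that $(\tilde X,\Delta)$ is log canonical and $K_{\tilde X}+\Delta$ has positive degree on each exceptional curve. By the classification of log canonical surface pairs \cite[Theorem 4.15]{KM}, a point of $\Delta$ is of one of the following kinds:
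\begin{itemize}
\item[$\bullet$] a \emph{corner}, that is, the quotient of $(\bC^2,\{uv=0\})$ by a finite diagonal group acting freely outside the origin;
\item[$\bullet$] a point where $\Delta$ has one branch, whose local exterior is a solid torus or a twisted interval bundle over the Klein bottle.
\end{itemize}
Thus each exceptional curve $E$ gives a Seifert manifold $N_E\subset T(C)$ whose fibre $h_E$ is the meridian of $E$. Its base orbifold has Euler characteristic $-(K_{\tilde X}+\Delta)\cdot E<0$. A component of $T(C)$ which is not log canonical consists of such pieces, joined by thickened tori at the corners, with some twisted interval bundles attached.

Suppose that $C=D\cup H$, or that $C=D$, the germ $f$ is irreducible and $(\bar X,D)$ is not log canonical. Then each branch of $D$ passes through a corner, where we write it as $\{u=0\}$. The other curve $\{v=0\}$ is either exceptional or a branch of $H$. The loops $u=\mathrm{const}$, oriented by $\arg v$, single out a direction on each boundary torus of each $U_j$. We call this the \emph{$C$-framing}.

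\subsection{The discs}
Fix a branch $\Sigma_j$. Let $M$ be a sufficiently divisible positive integer, parametrize $\Sigma_j$ (not necessarily injectively) by $s\mapsto(\sigma(s),s^M)$, and put
$$g(x,y,s):=f(\sigma(s)+(x,y),s^M).$$
For small $s\neq0$ the germ $g(\cdot,\cdot,s)$ at the origin is reduced and singular, with constant Milnor number. Its Milnor fibres $Z$ form a bundle $\cZ$ over a small circle $|s|=\mathrm{const}$. This is a finite cyclic cover of $U_j$. The $C$-framing makes it a framed bundle, and some power of its monodromy is a multitwist.

Assume now that at each corner met by a branch of $D$ over $\Sigma_j$
\begin{equation}\label{eq_monomial}
\text{the function $z$ vanishes only along $\{v=0\}$.}
\end{equation}
This is automatic for $C=D\cup H$. We may then suppose that $z=v^l$. Substitute $v=\zeta s^{M/l}$ with $\zeta^l=1$, map to $\bC^2$ and subtract $\sigma(s)$. Keeping those corners and roots $\zeta$ for which $u=0$ goes to the origin, we get germs $\varphi_1,\dots,\varphi_r:(\bC^2,0)\to(\bC^2,0)$ in the variables $(u,s)$, with $\varphi_i(0,s)=0$. There is $\e_0>0$ such that for all small $s\neq0$:
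\begin{itemize}
\item[(D1)] the germs $u\mapsto\varphi_i(u,s)$ normalize the $r$ branches of $g(\cdot,\cdot,s)$ at the origin;
\item[(D2)] each $u\mapsto\varphi_i(u,s)$ is injective on $|u|\leq\e_0$ and is an immersion for $u\neq0$.
\end{itemize}
Indeed, the disc $v=\mathrm{const}\neq0$ embeds in $\bar X$ and meets $D$ only at its centre, and $\bar X\to X$ is an isomorphism over $X\setminus\Sigma$. The sections $h_i$ are the loops $u=\mathrm{const}$. Hence for any $G\in\bC\{x,y,s\}$,
\begin{equation}\label{eq_winding}
\begin{gathered}
\text{if } G(\varphi_i(u,s),s)=u^I(a(s)+O(u))\text{ with }a\neq0,\\
\text{then $G$ winds $I$ times along $\gamma_i$ and $\ord a$ times along $h_i$.}
\end{gathered}
\end{equation}
If $\{v=0\}$ is exceptional then $\varphi_i(u,0)\equiv0$, and we say that $\varphi_i$ is \emph{contracted}. The next two sections are devoted to the following statement.

\begin{prop}\label{prop_negative}
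Assume \eqref{eq_monomial}. If some $\varphi_i$ is contracted, then $\cZ$ has a negative twist.
\end{prop}

\section{Families of embedded discs converging to a singular branch}
\label{section_3}

\begin{theo}\label{theo_discs}
Let $x,y\in\bC\{u,s\}$ vanish on $u=0$, and suppose that $\varphi=(x,y)$ satisfies {\rm(D2)}. Suppose that the orders $n$ of $x(u,0)$ and $n'$ of $y(u,0)$ are finite, that $n<n'$ and that $n$ does not divide $n'$. Then for small $s\neq0$ the branch $u\mapsto\varphi(u,s)$ at $u=0$ has multiplicity $n$ and first characteristic exponent $n'$.
\end{theo}

The map $u\mapsto\varphi(u,0)$ is allowed to be a multiple cover, so the family need not be equisingular. We will compare the knot $J'$ of the branch with the knot $J$ traced by the boundary of the disc.

The map $(x,s)$ is finite of degree $n$. Let $P\in\bC\{x,s\}[Y]$ be the characteristic polynomial of $y$. By (D2), for small $s\neq0$ it is a reduced equation of the image of the disc.

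Give $\bK:=\bC((u))((s))$ the valuation $\nu$ with values in $\bZ^2$, ordered lexicographically, for which $\nu(a)=(j,i)$ if the lowest term of $a$ in $s$ is $s^j(cu^i+\cdots)$ with $c\neq0$. Choose $w\in\bK$ with $w^n=x$. Then $\nu(w)=(0,1)$ and $\bK=\bC((w))((s))$. The $n$-th roots of unity act by $w\mapsto\zeta w$, preserving $\nu$ and fixing $\bC\{x,s\}$. The conjugates $y_\zeta$ of $y$ are the $n$ distinct roots of $P$.

These series have an analytic meaning. For $|s|\ll\e\ll1$ the set $\Omega:=\{|x|\leq\e^n\}$ near $u=0$ is a disc, and $w$ is a holomorphic coordinate near $\partial\Omega$. The series above are Taylor expansions in $s$, with coefficients meromorphic in $w$. So each of the finitely many functions $a$ considered below satisfies
\begin{equation}\label{eq_leading}
a=c\,s^jw^i(1+o(1))\quad\text{on }\partial\Omega,\qquad\text{where }(j,i)=\nu(a)\text{ and }c\neq0.
\end{equation}
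Fix such $\e$ and $s\neq0$. Let $J$ be the closed $n$-braid $\varphi(\partial\Omega,s)\subset\{|x|=\e^n\}\times\bC$.

Let $\lambda_1<\dots<\lambda_\ell$ be the values of $\nu(y-y_\zeta)$ for $\zeta\neq1$, and write $\lambda_k=(j_k,i_k)$. The $\zeta$ with $\nu(y-y_\zeta)\geq\lambda_k$ form a subgroup, whose order we call $e_{k-1}$. Thus $n=e_0>\dots>e_\ell:=1$. Put $n_k:=e_{k-1}/e_k\geq2$ and
$$\Lambda_k:=\lambda_k+\sum_{l<k}\frac{e_{l-1}-e_l}{e_{k-1}}\,\lambda_l .$$
Define $q_k$ by requiring that $e_kq_k$ be the second coordinate of $\Lambda_k$. Since $\nu(y)=(0,n')$ and $n\nmid n'$, we have $\lambda_1=(0,n')$ and $e_1=\gcd(n,n')$. Hence
\begin{equation}\label{eq_first}
(n_1,q_1)=(n/e_1,\,n'/e_1),\qquad 2\leq n_1<q_1.
\end{equation}

\begin{lemma}\label{lemma_cable}
The knot $J$ is obtained from the unknot by successive $(n_k,q_k)$-cablings, $k=1,\dots,\ell$.
\end{lemma}

\begin{proof}
Write $y=\sum c_{ji}s^jw^i$. Then $\nu(y-y_\zeta)$ is the least $(j,i)$ with $c_{ji}\neq0$ and $\zeta^i\neq1$. Multiply by $\tau\in[0,1]$ all the terms whose exponent is not one of the $\lambda_k$. This does not change the leading term of any $y-y_\zeta$, so by \eqref{eq_leading} it is an isotopy of closed braids. We may therefore assume that $y$ has only $\ell$ terms, each much smaller than the previous one on $|w|=\e$.

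Let $J_k$ be the braid with $n/e_k$ strands defined by the first $k$ terms. Then $J_0$ is the unknot, and $J_k$ is a cable of $J_{k-1}$ going $n_k$ times along it. The other cabling coefficient is the linking number of $J_k$ and $J_{k-1}$. This is the winding number along $J_k$ of the product of the differences with the strands of $J_{k-1}$, and that product has valuation $\Lambda_k$. As $w$ turns once, $J_k$ is traversed $e_k$ times. So the linking number is $q_k$.
\end{proof}

The integers $i_k$ may be negative for $k\geq2$, since $w$ is a coordinate only near $\partial\Omega$. Nevertheless:

\begin{lemma}\label{lemma_positive}
All the $q_k$ are positive.
\end{lemma}

\begin{proof}
Write $p=e_{k-1}$, $d=n/p$, $\lambda=\lambda_k$ and $\Lambda=\Lambda_k$. Let $Q$ be the approximate $p$-th root of $P$, that is, the polynomial part of the expansion of $P^{1/p}$ at $Y=\infty$. It is monic of degree $d$ and has coefficients in $\bC\{x,s\}$. We will show that $\nu(Q(y))=\Lambda$. Since $Q(y)\in\bC\{u,s\}$, this gives $q_k\geq0$. As $q_k$ is prime to $n_k\geq2$, the lemma follows.

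The roots of $P$ fall into $d$ clusters of $p$ elements, two roots being in the same cluster when their difference has valuation at least $\lambda$. Choose representatives $a_1=y,a_2,\dots,a_d$. Then
$$\nu(a_i-a_{i'})<\lambda\quad(i\neq i'),\qquad\lambda+\sum_{i'\neq i}\nu(a_i-a_{i'})=\Lambda .$$
Write each root as $y_\zeta=a_{i(\zeta)}-\delta_\zeta$ with $\nu(\delta_\zeta)\geq\lambda$. We have
$$P^{1/p}=\prod_{i=1}^d(Y-a_i)\cdot\prod_\zeta\Bigl(1+\frac{\delta_\zeta}{Y-a_{i(\zeta)}}\Bigr)^{1/p}.$$
Expand by the binomial series and keep the terms of total degree at most $d$ in the $\delta_\zeta$. The result is a rational function $R\in\bK(Y)$ with polynomial part $Q$ and with finite poles only at the $a_i$.

Say that a Laurent series $\sum_jr_j(Y-a_i)^j$ has \emph{level} at least $\rho$ if $\nu(r_j)+j\lambda\geq\rho$ for all $j$. Such lower bounds add under multiplication. At each $a_i$ the polynomial $\prod_{i'}(Y-a_{i'})$ has level at least $\Lambda$, and each fraction $\delta_\zeta/(Y-a_{i'})$ has level at least $0$. So the expansion $\sum_jr^{(i)}_j(Y-a_i)^j$ of $R$ has level at least $\Lambda$. Since $Q$ is $R$ minus its principal parts,
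$$Q(a_1)=r^{(1)}_0-\sum_{i\geq2}\sum_{j>0}r^{(i)}_{-j}(a_1-a_i)^{-j}.$$
Every term has valuation at least $\Lambda$. Therefore $\nu(Q(y))\geq\Lambda$.

Now choose a root $a_0$ of $P$ with $\nu(a_0-a_1)=\lambda$. Lagrange interpolation for the monic polynomial $Q$ gives
$$1=\sum_{i=0}^d\frac{Q(a_i)}{\prod_{0\leq i'\leq d,\ i'\neq i}(a_i-a_{i'})}.$$
Each denominator has valuation at most $\Lambda$, and the numerators are conjugates of $Q(y)$. So $\nu(Q(y))>\Lambda$ is impossible.
\end{proof}

\begin{lemma}\label{lemma_genus}
The knots $J$ and $J'$ are fibred and have the same genus.
\end{lemma}

\begin{proof}
The algebraic knot $J'$ is fibred, and $2\gen(J')$ is the Milnor number $\mu$ of the branch. By Lemmas \ref{lemma_cable} and \ref{lemma_positive} the knot $J$ is fibred, and Schubert's formula for the genus of a cable \cite{Sc} gives
$$2\gen(J)=\sum_ke_k(n_k-1)(q_k-1)=\sum_k(e_{k-1}-e_k)q_k-(n-1).$$
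The coefficient of $i_l$ in the last sum is
$$(e_{l-1}-e_l)\Bigl(\frac1{e_l}+\sum_{k>l}\Bigl(\frac1{e_k}-\frac1{e_{k-1}}\Bigr)\Bigr)=e_{l-1}-e_l.$$
So that sum is the winding number along $\partial\Omega$ of $P_Y(y)=\prod_{\zeta\neq1}(y-y_\zeta)$, which is the number of zeros of this function in $\Omega$.

By (D2) the curve $P=0$ is unibranch at every point and smooth outside the origin. By Teissier's lemma, the order of $P_Y(y)$ at a point of $\Omega$ is the Milnor number of the curve there plus the order of $\partial x/\partial u$. The latter function has $n-1$ zeros in $\Omega$. Hence the sum equals $\mu+n-1$, and $2\gen(J)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_discs}]
Let $\rho=|x|^2+\eta|y|^2$ with $\eta>0$ small. The image of the disc meets the sphere $\rho=\e^{2n}$ transversely, in a small perturbation of the closed braid $J$. It meets a very small level sphere of $\rho$ in $J'$. Between the two spheres it is a smoothly embedded annulus, on which $\rho$ is strictly subharmonic. After a small perturbation $\rho$ is a Morse function without local maxima on this annulus. So we have a ribbon concordance between $J$ and $J'$.

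Two fibred knots of the same genus which are related by a ribbon concordance are equivalent \cite[Lemma 3.4]{Go}. Hence $J$ is equivalent to $J'$. The cabling pairs of an iterated torus knot, normalized by $n_k\geq2$ and $n_1<q_1$, are determined by the knot \cite{Sc,EN}. For the knot of a branch, the multiplicity is the product of the $n_k$, and the first characteristic exponent is $q_1/n_1$ times the multiplicity. The theorem now follows from $n_1\cdots n_\ell=n$ and \eqref{eq_first}.
\end{proof}

\section{The negative twist in the vanishing zone}
\label{section_4}

We prove Proposition \ref{prop_negative}. We will make substitutions in $(x,y)$ which depend holomorphically on $s$ and which, for $s\neq0$, are changes of coordinates at the origin. They alter $g$ and the $\varphi_i$ but not the framed bundle $\cZ$. Properties (D1) and (D2) persist, possibly with a smaller $\e_0$.

\subsection{Reducible transversal type}
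Suppose that $r\geq2$. Let $s^{k_i}$ be the highest power of $s$ dividing both components of $\varphi_i$. Number the discs so that $k:=k_1$ is the least $k_i$. Replace each $\varphi_i$ by $\varphi_i/s^k$, and $g$ by $g(s^kx,s^ky,s)$.

Now $(u,s)\mapsto(\varphi_1(u,s),s)$ is a finite germ. Its image is an irreducible hypersurface germ $\{g_1=0\}$, different from $\{s=0\}$, and $g=g_1g_2$ in $\bC\{x,y,s\}$. By (D2), at a point $(0,0,s)$ with $s\neq0$ the factor $g_1$ defines exactly the first sheet. So $g_2$ defines the others. Write
$$g_2(\varphi_1,s)=u^{I_1}(a_1(s)+O(u)),\qquad g_1(\varphi_i,s)=u^{I_i}(a_i(s)+O(u))\quad(i\geq2),$$
with all $I_i>0$ and all $a_i\in\bC\{s\}$ non-zero.

On $\cZ$ we have $g_1g_2=t$, so the class $\psi$ of $\arg g_1$ is also the class of $-\arg g_2$. By \eqref{eq_winding}, the values $(\psi(\gamma_i),\psi(h_i))$ are $(-I_1,-\ord a_1)$ for $i=1$ and $(I_i,\ord a_i)$ for $i\geq2$. Therefore
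$$\cE(\psi)=\sum_{i=1}^rI_i\ord a_i .$$
If $k>0$ then $s$ divides $g$, hence $g_2$, and $\ord a_1>0$. If $k=0$ then some $\varphi_i$ with $i\geq2$ is contracted, and $\ord a_i>0$. In both cases $\cE(\psi)>0$, and Lemma \ref{lemma_energy} applies.

\subsection{Irreducible transversal type}
Suppose that $r=1$, and write $\varphi_1=(x(u,s),y(u,s))$.

\begin{lemma}\label{lemma_normal}
After substitutions as above and multiplication of $u$ by a unit, we may assume that $s$ divides $g$, that $x=u^n$ and that $y=u^{n'}\cdot\mathrm{unit}$, with $n<n'$ and $n\nmid n'$.
\end{lemma}

\begin{proof}
For $s\neq0$ the branch is singular, so it lies on no smooth curve and $u^2$ divides $x$ and $y$. Divide each of $x$ and $y$ by the highest possible power of $s$. Both powers are positive because $\varphi_1$ is contracted. So the new $g$ is divisible by $s$, and it stays so in what follows.

Exchange the coordinates if necessary, so that $n:=\ord x(u,0)\leq\ord y(u,0)$; note that $n\geq2$. Suppose that the image of $u\mapsto\varphi_1(u,0)$ is a smooth germ. Then it is a graph $y=a(x)$. Replace $y$ by $(y-a(x))/s^b$ with $b\geq1$ maximal, and repeat.

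Each replacement divides the discriminant of the characteristic polynomial of $y$ over $\bC\{x,s\}$ by $s^{bn(n-1)}$. This discriminant is non-zero by (D2), so only finitely many replacements can be made with the same $x$. Each exchange lowers $n$. Hence the process stops, and the image of $u\mapsto\varphi_1(u,0)$ is then a singular branch. Subtracting from $y$ a polynomial in $x$, we arrange that $n':=\ord y(u,0)$ is larger than $n$ and not a multiple of it.

By Theorem \ref{theo_discs}, $u^n$ divides $x$. So we may assume that $x=u^n$; multiplying $u$ by a unit does not change the framing. By the same theorem, $y$ has no term in $u^i$ with $i<n'$ and $n\nmid i$. It remains to subtract from $y$ a polynomial in $x$ with coefficients in $s\,\bC\{s\}$.
\end{proof}

Put $e=\gcd(n,n')$, $a=n/e$ and $b=n'/e$, and give $x$ and $y$ the weights $a$ and $b$. The equation of the image of $(\varphi_1,s)$ is
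$$P=(y^a-c(s)x^b)^e+\text{terms of higher weight},\qquad c(0)\neq0.$$
Write $g=Pg_2$ and $c_2(s):=g_2(0,0,s)$. Since $g(\cdot,\cdot,s)$ is reduced and irreducible at the origin, $c_2\neq0$. Since $s$ divides $g$, the order $\kappa$ of $c_2$ is positive.

Replacing $s$ by a power replaces the monodromy by a power. So we may assume that there are meromorphic germs $\alpha(s)$ and $\beta(s)$ with $c_2\beta^{n}=1$ and $c\,\alpha^b=\beta^a$. Note that $\ord\alpha=-\kappa/n'<0$. Set
$$t=\tau^{eab},\qquad x=\tau^a\alpha(s)\,\xi,\qquad y=\tau^b\beta(s)\,\eta .$$
For $s$ on our fixed circle and $\tau\to0$, the equation $g=t$ converges, uniformly for bounded $(\xi,\eta)$, to
$$(\eta^a-\xi^b)^e=1.$$
This smooth curve does not depend on $s$. Its part $|\xi|\leq2$ consists of $e$ copies of the Milnor fibre of $\eta^a-\xi^b$. Each copy has positive genus and one boundary circle, along which $\xi$ winds $a$ times.

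Thus for small $t$ the bundle $\cZ$ contains a product sub-bundle with this fibre, whose constant sections on the boundary are the loops $\xi=\mathrm{const}$. The function $x$ has $n$ zeros on $Z$, and all $n=ea$ of them lie in the sub-bundle. Let $\cZ'$ be the closure of the complement. It is a framed bundle, and the monodromy of $\cZ$ is that of $\cZ'$ extended by the identity. In particular the monodromy of $\cZ'$ has no pseudo-Anosov component, so one of its powers is a multitwist.

Let $\psi$ be the class of $\arg x$ on $\cZ'$. On the outer boundary torus $x=u^n$, so $\psi(h)=0$. On each of the $e$ inner tori $\psi(\gamma)=-a$ and $\psi(h)=\ord\alpha$. Hence
$$\cE(\psi)=n\kappa/n'>0,$$
and $\cZ'$ has a negative twist. The removed pieces of $Z$ have positive genus, so the twisting curves remain essential and pairwise non-isotopic in $Z$. Therefore $\cZ$ has a negative twist. This proves Proposition \ref{prop_negative}.

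\subsection{The vertical monodromy of the whole page}
Take $C=D\cup H$. On $T(C)$ the fibration $\arg z$ is transverse to the fibres of the pieces $N_E$. So for sufficiently divisible $M$ the map $V^M$ is the identity on the surfaces $S\cap N_E$, whose components have negative Euler characteristic, and the rest of $S\cap T(C)$ consists of annuli (see \cite[\S13]{EN} and \cite{Pi}).

On each transversal Milnor fibre $Z\subset S$ the map $V^M$ is the monodromy of $\cZ$, which we may assume to be a multitwist. Each boundary circle of $Z$ is adjacent to some $S\cap N_E$, or else is parallel to a boundary circle of $S$ with the same framing. Hence $V^M$ is a multitwist, and no twisting curve in $Z$ bounds a disc or is isotopic in $S$ to another twisting curve. The exponents of $\cZ$ are thus exponents of $V^M$.

If every branch $\Sigma_j$ has a contracted disc, Proposition \ref{prop_negative} gives the second alternative of Theorem \ref{theo_main}$(ii)$. Suppose that some branch has none. Then $\{v=0\}$ is a branch of $H$ at all its corners, so every boundary circle of $Z$ is parallel to $\partial S$. As $S$ is connected, it is the union of $Z$ and collars. So the Milnor number of $f(\cdot,\cdot,s^M)$ at $\sigma(s)$ equals that of $f_0$, and $\sigma(s)$ is the only critical point of this function in $B$. Thus $f$ is a $\mu$-constant family. All the curves $\{f=t,\ z=\mathrm{const}\}$ with $|z|\leq\delta$ are then smooth, and $V=1$. This completes the proof of $(ii)$ of Theorem \ref{theo_main}.

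\section{The comparison with links of normal singularities}
\label{section_5}

\begin{lemma}\label{lemma_link}
Let $f$ be irreducible, and let $(C,K')$ be either $(D,\emptyset)$ or $(D\cup H,K)$. Suppose that $(\bar X,C)$ is not log canonical and that $(L,K')$ is algebraic. Then for no branch $\Sigma_j$ does the bundle $\cZ$, with the $C$-framing, have a negative twist.
\end{lemma}

\begin{proof}
Identify $(L,K')$ with the link of a normal surface germ $W$ and a curve $C'\subset W$. The exterior $L^\circ$ of $K'$ is the union of $T(C)$ and the vanishing zones. All of these have incompressible boundary, because a transversal Milnor fibre is not a disc. So the pieces $N_E$ are $\pi_1$-injective in $L^\circ$.

The Jaco--Shalen--Johannson decomposition of $L^\circ$ can be read from a resolution of $(W,C')$ \cite{Ne}. Its pieces with base of negative Euler characteristic are the Seifert manifolds $N'_v$ given by the log canonical modification of $(W,C')$, and they are adjacent to one another only at corners. Let $h'_v$ be their fibres, oriented as meridians. By the enclosing property \cite{JS}, after an isotopy each $N_E$ is a union of fibres of some $N'_v$. The Seifert fibration of $N_E$ is unique, so $h_E=\varepsilon_Eh'_v$ with $\varepsilon_E=\pm1$.

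We claim that all the signs $\varepsilon_E$ are equal. Consider the thickened torus at a corner between $E$ and $E'$. The fibres at its two ends are independent, so it contains exactly one torus of the decomposition, which comes from a corner for $(W,C')$. At any corner, the intersection number of the two meridians on a torus oriented as the boundary of the first piece has the same sign. Since the orientation of $L$ is preserved, $\varepsilon_E\varepsilon_{E'}=1$. The claim follows because the exceptional set of $\tilde X$ is connected. Reversing all meridians of $W$ at once changes neither the plumbing relations nor the orientation of the local model at a crossing. So we may assume that $\varepsilon_E=1$ for all $E$.

Pass to a good resolution of $(W,C')$. The boundary tori of $U_j$ are unions of fibres, so $U_j$ is plumbed from circle bundles over connected subsurfaces of the exceptional curves. Let $\theta\in H^1(U_j;\bZ)$ be the class of its fibration, and let $m_v$ be the value of $\theta$ on the fibre of the piece $v$.

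If the subsurface is not a whole exceptional curve, then the piece meets $\partial U_j$. Its fibre is then one of the framing loops $h_E$, and $m_v>0$. If it is a whole curve $E'_v$, then this curve does not meet the strict transform of $C'$, since $U_j\cap K'=\emptyset$. The plumbing relation gives
$$(E'_v)^2\,m_v+\sum_{w}m_w=0,$$
where the sum runs over the crossings of $E'_v$ with other pieces. The matrix of this system is a principal submatrix of the intersection matrix. So it is negative definite with non-negative entries off the diagonal, and each of its connected blocks has an inverse with negative entries. Each block is adjacent to a piece meeting $\partial U_j$. It follows that all $m_v$ are positive.

Therefore $\theta$ is the class of a fibration which is transverse to all the circle fibres and has the form $\arg(\xi^{m_v}\eta^{m_w})$ at each crossing. A power of its monodromy, framed by the fibres $h_E$, is a product of right-handed twists along disjoint curves (\cite[\S\S4, 13]{EN}, \cite{Pi}). A fibration is determined up to isotopy by its cohomology class \cite{LB}. So $\cZ$ has no negative twist.
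\end{proof}

\subsection{The boundary together with the hyperplane section}
If $\Sigma\subset\{0\}$ then $X$ is normal, and $(L,K)$ is the link of the pair $(X,X\cap\{z=0\})$. Conversely, suppose that $\Sigma$ is a curve and that $(L,K)$ is algebraic.

Each component of $K$ is then isotopic to a fibre of a negative definite plumbing, so it has finite order in $H_1(L;\bZ)$. If $f=f_1f_2$ with $f_1$ and $f_2$ non-units, then $\arg f_2$ is defined on all of $L$. Along a component of $K$ coming from a branch of $f_1(x,y,0)$, its winding number is the intersection multiplicity of that branch with $f_2(x,y,0)$, which is positive. This is impossible, so $f$ is irreducible.

If $(\bar X,D\cup H)$ is not log canonical, then all the discs $\varphi_i$ are contracted, and Proposition \ref{prop_negative} contradicts Lemma \ref{lemma_link}. If it is log canonical, no disc is contracted, and we saw in section \ref{section_4} that $V=1$. Then $L$ is a connected sum of $b_1(S)\geq1$ copies of $\BS^1\times\BS^2$, whereas singularity links are irreducible \cite{Ne}. This proves $(i)$ of Theorem \ref{theo_main}.

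\subsection{The boundary alone}
To prove Theorem \ref{theo_manifold} it is enough, by Lemma \ref{lemma_link}, to find a branch $\Sigma_j$ for which $\cZ$ has a negative twist with respect to the $D$-framing. At every corner on $D$ the curve $\{v=0\}$ is now exceptional, but \eqref{eq_monomial} may fail.

\smallskip
$(a)$ Let the transversal singularity consist of $m\geq2$ smooth, pairwise transverse branches, and put $\hat\sigma(s)=(\sigma(s),s^M)$. Substituting a suitable function of $s$ for $v$ at the corners, we parametrize the $m$ sheets by germs $\Phi_i:(\bC^2,0)\to(\bC^3,0)$ with $\Phi_i(0,s)=\hat\sigma(s)$ and $\Phi_i(u,0)=0$. The vectors $\partial_u\Phi_i(0,s)$ are divisible by $s$.

Choose a basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$ of $\bC\{s\}^3$ with $\mathbf e_3$ proportional to $\hat\sigma'$ and with $\partial_u\Phi_1(0,s)$ in the span of $\mathbf e_1$ and $\mathbf e_3$. The vanishing zone does not depend on the choice of transversal slices, so we use the slices $\hat\sigma(s)+x\mathbf e_1+y\mathbf e_2$. In them the $i$-th sheet is
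$$(x,y)=u\,(a_i(s),b_i(s))+O(u^2),\qquad a_i,b_i\in s\,\bC\{s\},$$
with $a_1\neq0$, $b_1=0$ and $b_i\neq0$ for $i\geq2$.

The part of degree $m$ of $f$ on these slices has the form $y\,G(x,y,s)$ with $G\in\bC\{s\}[x,y]$. Rescaling $(x,y)$ is a $\mu$-constant deformation, so $\cZ$ is the bundle defined by $yG=t$. For the class $\psi$ of $\arg y$ we find, as in the reducible case of section \ref{section_4},
$$\cE(\psi)=(m-1)\ord G(a_1,0,s)+\sum_{i\geq2}\ord b_i>0 .$$

\smallskip
$(b)$ The pull-back to $\tilde X$ of the maximal ideal of $X$ is invertible at each corner. Otherwise its normalized blow-up would contain a curve lying over the corner and dominating a component of the projectivized tangent cone. Such a curve is rational, because a corner is a quotient singularity. So a generic linear form $z$ generates this ideal at all the corners. Then \eqref{eq_monomial} holds and Proposition \ref{prop_negative} applies.

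\smallskip
$(c)$ The branch $\Sigma_j$ lies in $y=0$ and corresponds to a factor of $G$ of multiplicity $k\geq2$. Choose $z$ generic among the linear forms in $x$ and $z$. For sufficiently divisible $M$ we can write $G=\xi^k$ near the circle $|s|=\mathrm{const}$, where $\xi$ and $y$ are coordinates on the slices. So $\cZ$ is a product, and $y$ is constant along its constant sections. With the $D$-framing, its monodromy is therefore a product of twists supported in collars of the boundary.

At a corner, $y=u^I(a(v)+O(u))$ with $I>0$, $a\neq0$ and $a(0)=0$. So on each collar the class $\psi$ of $\arg y$ has $\cE(\psi)>0$. By Lemma \ref{lemma_energy} all these twists are left-handed.

\smallskip
$(d)$ Let $f$ have positive weights and degree $d$. The trunk is Seifert fibred by the orbits of the circle action, so these orbits give the $D$-framing. The action of $e^{i\vartheta}$ multiplies $f$ by $e^{id\vartheta}$. Transporting a fixed slice by the action identifies $\cZ$, up to finite covers, with the family $\{f=e^{-id\vartheta}t\}$ in that slice. Its monodromy is the $(-d)$-th power of the Milnor monodromy of the transversal singularity. A positive power of the latter is a non-trivial multitwist with positive exponents \cite[\S13]{EN}. So $\cZ$ has a negative twist.

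\smallskip
This proves Theorem \ref{theo_manifold}.

\section{Two examples}
\label{section_6}

\begin{example}\label{ex_quintic}
Put $A=xz-y^2$ and
$$f=zA^2+2x^2yA+x^5 .$$
This is the cone over the rational quintic with a single cusp of type $(2,13)$, and it is singular along the $z$-axis. The boundaries attached to such cuspidal curves are computed in \cite{NS}. Here one can identify the Milnor fibre itself, using polynomials which appear in Freudenburg's work on locally nilpotent derivations \cite{Fr}.

Let $R=x^3+yA$. Then $R^2+A^3=xf$. Modulo $A$ we have $f^3\equiv x^{15}\equiv R^5$, so $A':=(f^3-R^5)/A$ is a polynomial. On the Milnor fibre $\{f=1\}$ we obtain
$$AA'+R^5=1,\qquad x=R^2+A^3,\qquad yA=R-x^3,\qquad zA^2=1-2x^2R+x^5 .$$
Modulo $A^3\,\bC[A,R]$, the last two right-hand sides are $R(1-R^5)=RAA'$ and $(1-R^5)^2=A^2A'^2$. So $x$, $y$ and $z$ are polynomials in $A$, $A'$ and $R$. Hence $\{f=1\}$ is isomorphic to the surface $AA'+R^5=1$, which is the Milnor fibre of the isolated singularity $A_4$.

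In particular $L$ is the link of $A_4$. So $K$ cannot be omitted from Theorem \ref{theo_main}$(i)$, and log canonical pairs must be excluded in Theorem \ref{theo_manifold}. Here $\bar X$ is the cone over the rational normal quintic and $D$ is one of its lines.
\end{example}

\begin{example}
The Waldhausen theorem of \cite{FM} holds on any threefold with an isolated singularity, but Theorem \ref{theo_main} needs a smooth ambient space. Consider the function $t$ on the quadric cone $\{xy=t(z-t)\}\subset\bC^4$. Its zero set is singular along the $z$-axis. On its Milnor fibre the function $z$ has annuli as generic fibres and a single Morse point, at $z=t$. So $V$ is one right-handed twist, and $(L,K)$ is the Hopf link in $\BS^3$, which is an algebraic pair.
\end{example}

\end{document}
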